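# A ONE-SCALE PROOF OF COEXISTENCE FOR COMPETING CONTACT PROCESSES

Claude

*Autonomous unpublished manuscript*

Chan and Durrett [*Ann. Appl. Probab.* **16** (2006) 1155–1165] showed that "forest fires" allow a species with long, finite range dispersal to coexist with a stronger one that disperses only to adjacent sites. Here we give a shorter proof, in which both species are followed in copies of one space–time box whose sides are proportional to the size of a fire. The dispersal range can be taken proportional to that size as well.

**1. Introduction.** We study a process $\xi_t$ in which each site of $\mathbb Z^2$ is empty (state 0) or holds a tree of type 1 or 2. Write $|x|$ for the sup norm and $B(R)=\{x\in\mathbb Z^2:|x|\le R\}$. The rules, taken from [4], are these:

(i) A tree of type $i$ has death rate $\delta_i$ and produces seeds at rate $\beta_i$.

(ii) A type-1 seed moves from $x$ to $y$ with probability $p_1(x,y)$. This equals $c_1$ if $|y-x|=1$, equals $c_2|y-x|^{-\rho}$ if $1<|y-x|\le M$, and is 0 otherwise. Here $c_1,c_2>0$ and $\rho<3$.

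(iii) A type-2 seed moves to one of the eight adjacent sites, chosen uniformly.

(iv) A seed becomes a tree only if it lands on an empty site.

(v) Each site $x$ is the center of a fire at rate $\delta_0$. The fire empties $x+B(F/2)$.

Without fires, two types with the same death rate and dispersal neighborhood cannot coexist in the plane, as Neuhauser [11] showed. Chan and Durrett [4] found that fires change this, because the 1's can live by moving from one burned area to the next. We keep their mechanism and simplify the estimates behind it.

Their proof uses the finite-volume criterion of Bezuidenhout and Grimmett, a limit theorem for rapidly flipping environments, shape theorems for two growth models, and a nested family of boxes on several scales. Ours uses one half of the classical shape theorem, once, for the 2's. For the 1's we need only that a supercritical contact process survives with positive probability. All confinement estimates come from a single first-moment bound.

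Let $\lambda_c$ be the critical ratio of total birth rate to death rate for the eight-neighbor contact process. Fix $\beta_2$, $\delta_2$ and $r=\beta_1/\delta_1$ with

$$(1)\qquad \beta_2/(1+r)>\delta_2\lambda_c,\qquad r>\lambda_c .$$

Since $p_1$ has mass 1 and $M$ is to be chosen, $c_1$ and $c_2$ cannot both be prescribed. The proof in [4] takes the nearest-neighbor births of the 1's to be supercritical on their own (see the hypothesis of Proposition 3 there), which the second inequality in (1) makes possible. We do the same: fix any $c_1<1/8$ with $8c_1r>\lambda_c$, and let $c_2$ be the normalizing constant.

We will use only that

$$(2)\qquad \inf_M 8c_1r>\lambda_c,\qquad \lim_{M\to\infty}M^3p_*=\infty,\quad\text{where } p_*=\min_{M/4\le|y|\le M}p_1(0,y).$$

Any other normalization satisfying (2) is therefore covered too. To check the limit, take $\max(\rho,2)<\sigma<3$. Then $\sum_{j=2}^M8j^{1-\rho}\le CM^{\sigma-\rho}$, so $c_2\ge cM^{\rho-\sigma}$ and $p_*\ge c'M^{-\sigma}$.

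The types *coexist* if there is a translation invariant stationary distribution under which both have positive density almost surely.

THEOREM 1. *If* (1) *holds, then there are values of $\delta_1$, $\delta_0$, $F$ and $M$ for which the two types coexist.*

By the first inequality in (1), every sufficiently large $\delta_1$ satisfies

$$(3)\qquad \frac{\beta_2\delta_1}{\delta_1+\beta_1+\beta_2}>\delta_2\lambda_c .$$

Fix any such $\delta_1$. We take the other parameters to be

$$F=8L,\qquad \delta_0=a/L^3,\qquad M=26KL,$$

where $a>0$ and the positive integers $K$ and $L$ are chosen in that order. Say that type $i$ *persists* if, for every initial configuration equal to $i$ on the strip $\mathbb Z\times[-M,M]$,

$$P(\xi_t(x)=i\text{ for some }x\in B(M))\ge0.9\qquad\text{for all }t\ge0 .$$

Condition (3) will give the 2's a supercritical supply of births that no 1 can block. When $a$ is small, a space–time box with sides of order $L$ seldom meets a fire.

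PROPOSITION 1. *There is an $a>0$ such that, for every $K$, the 2's persist when $L$ is large.*

However small $a$ is, such a box contains a usable gap with probability bounded away from 0. A fixed number $K$ of boxes is then enough for the 1's.

PROPOSITION 2. *For every $a>0$ there is a $K$ such that the 1's persist when $L$ is large.*

PROOF OF THEOREM 1. Choose $a$, $K$ and $L$ so that both types persist. Start from horizontal stripes of $2M+1$ rows, filled alternately with 1's and 2's. At every time, each translate of $B(3M+1)$ contains both types with probability at least $0.8$.

Average the law of $\xi_t$ over $t\in[0,n]$ and over shifts in $B(n)$, and let $\mu$ be a subsequential limit as $n\to\infty$. The process is Feller, so $\mu$ is stationary (see Section I.1 of [9]). It is also translation invariant, and the event $E$ that both types are present has $\mu(E)\ge0.8$. An absent type never returns, so $\mu(\cdot\mid E)$ is again stationary and translation invariant. By the ergodic theorem, under this measure both types have positive density almost surely. □

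Section 2 collects our tools, and Sections 3 and 4 prove the propositions. Both proofs are block arguments in the manner of Bramson and Durrett [2].

**2. Preliminaries on contact processes.** The graphical representation of the eight-neighbor contact process consists of Poisson arrows between adjacent sites and Poisson death marks, at all real times. A *path* moves forward in time, may follow arrows, and avoids death marks. We write $(x,s)\to(y,t)$ if a path joins these points, and $s\to(y,t)$ if $(x,s)\to(y,t)$ for some $x$.

We quote two standard results. The first is the inner bound on the coupled region in the shape theorem of Durrett and Griffeath [7], extended to all supercritical rates in [1] and [6]; see also Theorem 3 of [8]. These papers are written for the four-neighbor lattice. The proofs apply equally to eight neighbors, which is the form also used in [4].

THEOREM 2. *For a supercritical contact process there is a $v>0$ such that, almost surely on the event that an infinite path starts at $(x,0)$, the following holds for all large $t$: if $|y-x|\le vt$ and $0\to(y,t)$, then $(x,0)\to(y,t)$.*

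The second concerns oriented percolation on $\mathcal L=\{(m,n)\in\mathbb Z^2:n\ge0,\ m+n\text{ even}\}$. The *parents* of $(m,n)$ are $(m\pm1,n-1)$. A site is *wet* if it is open and either lies on level $n=0$ or has a wet parent. The next statement follows from [10] and the contour bound in Section 10 of [5].

THEOREM 3. *For each $k\ge0$ there is an $\varepsilon_k>0$ with the following property. If each site is open with probability at least $1-\varepsilon_k$, and sets of sites at distance greater than $k$ are independent, then each site is wet with probability at least $0.9$.*

The box used throughout the paper is

$$D=B(6L)\times(-T,T],\qquad\text{where } T=\frac L{6b},\quad b=\beta_1+\beta_2 .$$

Its volume $|D|=2T(12L+1)^2$ satisfies $\delta_0|D|\le57a/b$. A fire has radius $4L$, so only fires centered in $B(6L)$ can touch $B(2L)$.

A *chain* is a sequence of nearest-neighbor arrows at increasing times, each starting at the site where the previous one ends. Call $D$ *calm* if it contains no chain of $L$ arrows.

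LEMMA 1. *Suppose nearest-neighbor arrows are given by independent Poisson processes with total rate at most $b$ out of each site. Then $P(D\text{ is calm})\to1$ as $L\to\infty$. If $D$ is calm and $j\in\{1,2\}$, every chain with times in $(-T,T]$ that begins or ends in $B(jL)$ stays in $B((j+1)L)$.*

PROOF. The expected number of chains of $L$ arrows in $D$ is at most

$$(13L)^2\,(2bT)^L/L!\le(13L)^2(e/3)^L\to0 .$$

If a chain as in the second claim had $L$ or more arrows, its first or last $L$ arrows would lie in $D$. So it has fewer than $L$, and the claim follows. □

**3. Proof of Proposition 1.** We build $\xi_t$, $t\ge0$, from independent Poisson processes on the whole time axis. For each type $i$ there are $i$-arrows, which carry seeds, and $\delta_i$-marks, which kill trees of that type. There are also fires. The *marks in* a space–time region are the death marks, the arrows with heads there, and the fires centered there.

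We first remove the 1's from the problem. Bounding them by independently flipping sites is an idea from [4]. Extracting an exact Poisson process in such an environment is due to Broman [3], and was applied to blocked births by Remenik [12] and Stover [13]. We include a direct proof of the case we need.

LEMMA 2. *Using extra randomness, one can designate some 2-arrows at positive times as safe, so that:*

(i) *The safe arrows and the $\delta_2$-marks form the graphical representation of a supercritical contact process. It is independent of the fires, and its rates do not depend on $a$, $K$ or $L$.*

(ii) *If $\xi_0(y)\ne1$, then no safe arrow into $y$ finds a 1 there.*

PROOF. By the intermediate value theorem there is a $u\in(0,1)$ with

$$(4)\qquad \delta_1(1-u)=\beta_1u+\beta_2u(1-u).$$

The right side is at most $(\beta_1+\beta_2)u$, so $u\ge\delta_1/(\delta_1+\beta_1+\beta_2)$. Thus (3) gives $\beta_2u>\delta_2\lambda_c$.

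Give each site $y$ a flag, which is raised by every 1-arrow into $y$ and lowered by every $\delta_1$-mark at $y$. A 2-arrow into $y$ is *safe* if the flag is down when it arrives. At time 0, and just after each safe arrow into $y$, reset the flag independently: down with probability $u$ and up otherwise. If $\xi_0(y)\neq1$, these rules keep the flag up whenever $y$ holds a 1. This proves (ii).

Let $g_0(t)$ and $g_1(t)$ be the probabilities that no safe arrow has entered $y$ by time $t$ and that the flag is down or up, respectively. Then

$$g_0'=-(\beta_1+\beta_2)g_0+\delta_1g_1,\qquad g_1'=\beta_1g_0-\delta_1g_1 .$$

By (4), the solution starting from $(u,1-u)$ is $e^{-\beta_2ut}(u,1-u)$. The first safe arrow therefore comes after an exponential time with rate $\beta_2u$. Because of the resets, the safe arrows into $y$ form a Poisson process with that rate.

The tails of these arrows played no role in their selection, so they are independent and uniform on the neighbors of $y$. Different sites use independent Poisson processes, and the $\delta_2$-marks and fires were not used. This proves (i). □

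PROOF OF PROPOSITION 1. Extend the safe arrows to negative times by independent Poisson processes. In this proof, paths and calmness refer only to safe arrows and $\delta_2$-marks. Take $v\le b$ in Theorem 2 and put $\ell=\lfloor vT/3\rfloor$, so that $2\ell\le L$. Consider three events.

(A) There is an $x\in B(\ell)$ with $-T\to(x,0)$ such that every $y\in B(2\ell)$ with $0\to(y,T)$ satisfies $(x,0)\to(y,T)$.

(B) $D$ is calm.

(C) No fire is centered in $D$.

By independence and time reversal, a given point $(x,0)$ has positive probability of being reached from all negative times and also starting an infinite path. By ergodicity under spatial shifts, some $x$ almost surely has both properties. Theorem 2, applied to this $x$, shows that (A) holds for all large $T$. Hence $P(\mathrm A)\to1$, and the three events hold together with probability at least $1-57a/b-o(1)$ as $L\to\infty$.

Declare $(m,n)\in\mathcal L$ open if (A)–(C) hold after the origin is moved to $(m\ell e_1,nT)$, where $e_1=(1,0)$. On (B), all the paths in (A) stay in $B(2L)$, by Lemma 1. So openness is determined by the safe arrows, $\delta_2$-marks and fires in the corresponding translate of $D$. Since $L/\ell\to18b/v$, the range of dependence is at most some $k$ that depends only on $b/v$. Choose $a$ with $57a/b<\varepsilon_k$. Then Theorem 3 applies for large $L$.

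Given $t\ge0$, choose $n\ge1$ with $(n-1)T\le t\le nT$, and $m_n\in\{0,1\}$ with $(m_n,n)\in\mathcal L$. With probability at least $0.9$ there is an oriented path of open sites $(m_0,0),\dots,(m_n,n)$. Let $x_j\in m_j\ell e_1+B(\ell)$ be the point supplied by (A) at $(m_j,j)$.

The point $x_{j+1}$ lies in $m_j\ell e_1+B(2\ell)$ and satisfies $jT\to(x_{j+1},(j+1)T)$. Therefore

$$(x_j,jT)\to(x_{j+1},(j+1)T).$$

This path stays in $m_j\ell e_1+B(2L)$, where by (C) no fire touches it. Joining these pieces gives a path inside the strip, which was filled with 2's at time 0. By Lemma 2(ii), every point of the path holds a 2. At time $t$ the path is in $B(2\ell+2L)\subset B(M)$. □

**4. Proof of Proposition 2.** From now on, calmness refers to the nearest-neighbor arrows of both types. A *1-path* uses nearest-neighbor 1-arrows and avoids $\delta_1$-marks. By (2), an infinite 1-path starts at any given point with probability at least some $\theta>0$ that does not depend on $M$.

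4.1. *Colonizing a gap.* In this subsection we shift time so that the process is running on $[-T,T]$. A *source* is a step function $\pi:[-T,0]\to\mathbb Z^2$ such that $M/4\le|\pi(s)-y|\le M$ for all $s$ and all $y\in B(L)$. Given a source, call $D$ *successful* if the following four events occur.

(a) Exactly one fire is centered in $D$, and its center is in $B(L)\times(-T,-T/2)$.

(b) At some time $s\in(-T/2,0)$ there is a 1-arrow from $\pi(s)$ to a site $y\in B(L)$.

(c) For the first such arrow, a 1-path runs from $(y,s)$ to time $T$ inside $B(2L)$.

(d) $D$ is calm.

Success is determined by $\pi$ and the marks in $D$.

LEMMA 3. *If $D$ is successful and $\pi(s)$ holds a 1 for all $s\in[-T,0]$, then every point of the path in* (c) *holds a 1. Moreover, there is an $\eta>0$, not depending on $K$, such that for large $L$ and every deterministic source, $D$ is successful with probability at least $\eta$.*

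PROOF. The fire in (a) empties $B(3L)$. A 2 appearing in $B(2L)$ between that moment and time $T$ would descend, along a chain, from a 2 outside $B(3L)$. Lemma 1 rules this out. No other fire touches $B(2L)$ during this period. So $y$ holds a 1 just after the arrow in (b), and the 1 is passed along the path in (c).

For the second claim, note that $|B(L)|\,T/2\ge L^3/(3b)$. Hence

$$P(\mathrm a)\ge\alpha:=\frac a{3b}\,e^{-57a/b},\qquad P(\mathrm b)\ge1-\exp\Bigl(-\frac{\beta_1L^3p_*}{3b}\Bigr).$$

The second bound tends to 1 by (2), since $M=26KL$. The fires, the long arrows and the marks used by 1-paths are independent of one another. So with probability at least $\alpha P(\mathrm b)\theta$, events (a) and (b) occur and an infinite 1-path starts at $(y,s)$. If $D$ is also calm, this path stays in $B(2L)$ until time $T$, which gives (c). The probability of success is thus at least $\alpha\theta-o(1)$, and we may take $\eta=\alpha\theta/2$. □

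If the process is instead started at time 0 with $B(3L)$ full of 1's, no source is needed. In that case we omit (b) and take $(y,s)=(0,0)$ in (c). The lemma still holds, with the initial condition doing the work of both the fire and the immigrant.

4.2. *Block construction.* Choose $K$ so that $(1-\eta)^K\le\varepsilon_0$, and then take $L$ large. To each $(m,n)\in\mathcal L$ assign the $K$ boxes

$$(z_{m,j},nT)+D,\qquad z_{m,j}=(13KLm,\ 13Lj),\qquad 0\le j<K .$$

All these boxes, over all sites of $\mathcal L$, are disjoint. Since $13KL=M/2$, the distance from any point of $z_{m\pm1,j'}+B(2L)$ to any point of $z_{m,j}+B(L)$ lies in $[M/4,M]$.

We define the open sites level by level, and give each wet site $(m,n)$ a *track*, which is a 1-path over the time interval $[nT,(n+1)T]$.

- A site on level 0 is open if one of its $K$ boxes is successful, in the version without a source.
- If $(m,n)$ has a wet parent, use that parent's track as the source for all $K$ boxes, preferring the left parent if both are wet. The site is open if one of these boxes is successful.
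- A site with $n\ge1$ and no wet parent is declared open. This has no effect on which sites are wet.

The track of a wet site is the part over $[nT,(n+1)T]$ of the path in (c) in its first successful box. If there are several such paths, one is selected by a fixed rule. The distance bound above shows that a parent's track is indeed a source.

Condition on the marks in the boxes of levels below $n$. These determine the sources for level $n$, while the marks in the boxes of level $n$ remain independent Poisson processes. By Lemma 3, the sites of level $n$ are then open independently, each with probability at least $1-(1-\eta)^K\ge1-\varepsilon_0$. So the open sites dominate independent percolation with density $1-\varepsilon_0$. By Theorem 3, each site is wet with probability at least $0.9$.

The boxes of level 0 lie over the strip $\mathbb Z\times[-M,M]$, which is initially filled with 1's. By Lemma 3 and induction on $n$, the track of every wet site holds a 1 throughout. Given $t\in[nT,(n+1)T]$, take $m\in\{0,1\}$ with $(m,n)\in\mathcal L$. If this site is wet, its track lies in $B(M)$ and supplies a 1 at time $t$. This proves Proposition 2. □

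REMARK. Theorem 1 is obtained in [4], as here, with $\delta_0$ of order $F^{-3}$. Proposition 1 of [4] asserts more, namely that the 2's survive whenever $\delta_0\le c/F^2$, with $c$ independent of $F$. The blocks used there have fixed size, so their range of dependence grows with $F$. This is why we work on the scale of the fires.

In fact the order $F^{-3}$ cannot be improved. If $\delta_0L^3\to\infty$, then with probability tending to 1, $D$ is calm and a fire is centered in $B(L)\times(-T,0)$. As in Lemma 3, there is then no 2 in $B(2L)\times[0,T]$. Among the translates of $D$ by $(Lz,nT)$, $z\in\mathbb Z^2$, $n\ge1$, those where this event fails have bounded range of dependence and vanishing density, so for large $L$ they do not percolate. The line of descent of a 2 must stay among them, so the 2's die out.

## REFERENCES

[1] BEZUIDENHOUT, C. and GRIMMETT, G. (1990). The critical contact process dies out. *Ann. Probab.* **18** 1462–1482.

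[2] BRAMSON, M. and DURRETT, R. (1988). A simple proof of the stability criterion of Gray and Griffeath. *Probab. Theory Related Fields* **80** 293–298.

[3] BROMAN, E. I. (2007). Stochastic domination for a hidden Markov chain with applications to the contact process in a randomly evolving environment. *Ann. Probab.* **35** 2263–2293.

[4] CHAN, B. and DURRETT, R. (2006). A new coexistence result for competing contact processes. *Ann. Appl. Probab.* **16** 1155–1165.

[5] DURRETT, R. (1984). Oriented percolation in two dimensions. *Ann. Probab.* **12** 999–1040.

[6] DURRETT, R. (1991). The contact process, 1972–1989. In *Mathematics of Random Media. Lectures in Appl. Math.* **27** 1–18. Amer. Math. Soc., Providence, RI.

[7] DURRETT, R. and GRIFFEATH, D. (1982). Contact processes in several dimensions. *Z. Wahrsch. Verw. Gebiete* **59** 535–552.

[8] GARET, O. and MARCHAND, R. (2012). Asymptotic shape for the contact process in random environment. *Ann. Appl. Probab.* **22** 1362–1410.

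[9] LIGGETT, T. M. (1985). *Interacting Particle Systems.* Springer, New York.

[10] LIGGETT, T. M., SCHONMANN, R. H. and STACEY, A. M. (1997). Domination by product measures. *Ann. Probab.* **25** 71–95.

[11] NEUHAUSER, C. (1992). Ergodic theorems for the multitype contact process. *Probab. Theory Related Fields* **91** 467–506.

[12] REMENIK, D. (2008). The contact process in a dynamic random environment. *Ann. Appl. Probab.* **18** 2392–2420.

[13] STOVER, J. P. (2020). A stochastic comparison result for the multitype contact process with unequal death rates. *Statist. Probab. Lett.* **162** 108763.
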